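\documentclass[times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmks}[equation]{Remarks}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
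\newcommand{\wt}{\widetilde}

\title{Lie groups of large rank bound parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but finitely many compact connected Lie groups are boundaries of compact parallelizable manifolds. This solves a problem of Astey, Guest and Pastor up to a finite list of groups. The bounding framing can be chosen to differ from the left invariant one by $m$ times a representation, for any given $m \ge 1$, once the rank is large in terms of $m$. The proof replaces the classical disc bundles by free actions of wreath products whose twisted transfer maps vanish.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the problem, considered by Astey, Guest and Pastor \cite{AGP}, of finding a compact parallelizable manifold whose boundary is a given compact Lie group $G$. We take $G$ to be connected, of dimension $d>0$, with Lie algebra $\g$.

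Recall that a real representation $\xi$ of $G$ determines a stable framing
\begin{equation} \label{framing}
TG \oplus \xi \to G \times (\g \oplus \xi), \qquad (X_g, v) \mapsto (g,\ g^{-1}X_g,\ \xi(g)^{-1}v),
\end{equation}
and so an element $[G,\xi]$ of the stable stem $\pi_d$, defined up to sign. For $\xi=0$ this is the left invariant framing, and we write $[G]$. If $[G,\xi]=0$, then $G$ bounds a compact, connected, stably framed manifold. Such a manifold is parallelizable, because its boundary is not empty.

Three things are known or expected about the problem:
\begin{itemize}
\item For $\SU(n)$, $\Sp(n)$, $\SO(n)$ and $\Spin(n)$ with $n \ge 4$, the defining representation restricts to $\HH$ plus a trivial representation on a suitable subgroup $S^3$. It follows that the disc bundle $G \times_{S^3} D^4$ is parallelizable. This argument is not available for projective groups, half-spin groups or general central products, which have no such representation.
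\item In many cases, none of the disc bundles attached to subgroups $S^1$ or $S^3$ is parallelizable \cite{AGP}.
\item Becker and Schultz \cite{BS} conjectured that $[G]=0$ whenever the rank of $G$ is at least about ten.
\end{itemize}

Our main result, Theorem \ref{main}, is that \emph{for every $m \ge 1$ there is an $r(m)$ such that every $G$ of rank at least $r(m)$ has a representation $\xi$ with $[G,m\xi]=0$}. There is no hypothesis on the simple factors or on the fundamental group. In particular, all but finitely many $G$ bound parallelizable manifolds. We do not determine the exceptions. Nor do we prove the Becker--Schultz conjecture itself, which asks for $\xi=0$.

A disc bundle gives a null-bordism because a certain twisted transfer for $S^1$ or $S^3$ is zero. In \S\ref{null.sec} we construct other groups with this property, for which the twist is divisible by any prescribed integer. In \S\ref{approx.sec} we show that a free action of such a group only has to realize the twist to a fixed $p$-adic precision, independent of the manifold on which it acts. The required actions on groups with a large classical factor are found in \S\S\ref{generic.sec}--\ref{gauge.sec}. The remaining groups are handled by the nilpotence theorem in \S\ref{final.sec}.

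As for earlier work, the elements $[G,\xi]$ go back to Gershenson \cite{Ge} and Atiyah and Smith \cite{AS}. Free actions and transfers were applied to them by Becker and Schultz \cite{BS} and by Knapp \cite{Kn}. Ossa \cite{Os} proved that $72[G]=0$ for every $G$. We use this theorem at the primes $p \ge 5$, and \S\ref{approx.sec} adapts his idea of applying the Adams conjecture on the orbit space. Minami treated the 3-primary part for $\Sp(n)$ and $\SO(2n+1)$ in \cite{Mi03}, and showed in \cite{Mi07} that $[G]=0$ for $\SU(8n+1)$, $\Sp(8n)$, $\SO(8n+1)$ and $\SO(32n+3)$. He states in \cite{Mi16,Mi22} that $[G]=0$ for all the groups in the first item above with $n \ge 8$, and for $F_4$, $E_6$, $E_7$, $E_8$. The proof in \cite{Mi22} proceeds by showing that the transfer class in $\pi^{-1}(G/S^1)$ vanishes. Since that class restricts to $\eta \ne 0$ at a point, we are unable to follow the argument, and we do not use the statement. It does not in any case include projective groups, half-spin groups or central products.

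\section{Generalities}

Let $\Gamma$ be a compact Lie group, not necessarily connected, with adjoint representation $\kk$. Let $I \subset RO(\Gamma)$ be the ideal of virtual real representations of dimension zero. For a representation $\rho$ we put $\wt\rho = \rho - \dim \rho \in I$. Maps of spheres are stable, and our reference for equivariant stable homotopy theory is \cite{LMS}. We write $z_{(p)}$ for the $p$-primary component of $z \in \pi_d$.

Let $X$ be a closed $\Gamma$-manifold of dimension $d$. A \emph{framing with twist} $W \in I$ is a stable equivariant isomorphism $TX \oplus W \cong X \times \R^d$. Forgetting the action gives a class $[X] \in \pi_d$, up to sign.

The basic example comes from two homomorphisms $a, b \colon \Gamma \to G$, with $\Gamma$ acting on $G$ by
\begin{equation} \label{twosided}
\gamma \cdot g = b(\gamma)\, g\, a(\gamma)^{-1}.
\end{equation}
The map \eqref{framing} is equivariant if $\Gamma$ acts through $b$ on the copy of $\xi$ in the source, and through $a$ on $\g \oplus \xi$ in the target. So it is a framing with twist
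\begin{equation} \label{twist}
W = (b^*\xi - a^*\xi) - a^*\wt\g .
\end{equation}
For every representation $\xi$ of $G$, the same formula shows that $G \times a^*\xi$ and $G \times b^*\xi$ are isomorphic equivariant bundles. Hence, if the action is free, $b^*\xi - a^*\xi$ maps to zero in $KO_\Gamma(G) = KO(G/\Gamma)$.

The Wirthm\"uller isomorphism \cite[II.6]{LMS} is a bijection
\begin{equation} \label{wirth}
[Y, \Gamma_+ \wedge Z]^\Gamma \cong [Y, S^{\dim \Gamma} \wedge Z],
\end{equation}
obtained by collapsing $\Gamma$ onto a neighborhood of the identity. For a virtual representation $\alpha$ of dimension $\dim \Gamma$, there is therefore a $\Gamma$-map $\sigma_\alpha \colon S^\alpha \to \Gamma_+$ of local degree $\pm 1$ at the identity, unique up to sign. For $V \in I$, let
\[
t(\Gamma, V) \colon S^{\kk + V} \xrightarrow{\ \sigma\ } \Gamma_+ \to S^0
\]
be its composite with the projection. We call $V$ a \emph{null twist} if the $\Gamma$-map $t(\Gamma,V)$ is zero. Comparing local degrees shows that, up to sign, the classes $t(\Gamma,V)$ are compatible with external products and with transfers from subgroups of finite index.

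For a spectrum $Y$ with an action of $\Gamma$, the map $\sigma_\kk$ induces the natural transfer
\[
\tau_Y \colon (S^\kk \wedge Y)_{h\Gamma} \to (\Gamma_+ \wedge Y)_{h\Gamma} = Y .
\]
If $V$ is a null twist, then $\tau_{S^V} = 0$. Indeed, its composite with the split injection $S^0 \to B\Gamma_+$ is the map induced by $\pm t(\Gamma,V)$ on homotopy orbits.

Now suppose that $X$ is connected and that $\Gamma$ acts freely. Let $C$ be the mapping cone of $X \to X/\Gamma$. An equivariant map $X \to E\Gamma$ extends over the cone on $X$ and gives a map $C \to B\Gamma$. We obtain a homomorphism of $\lambda$-rings $\kappa \colon RO(\Gamma) \to KO(C)$. Write $J(C)$ for the finite group of stable fiber homotopy classes of vector bundles on $C$.

\begin{prop} \label{criterion}
Let $X$ have a framing with twist $W$, and let $V$ be a null twist. If $\kappa(W-V)$ is orientable and its class in $J(C)$ has order prime to $p$, then $[X]_{(p)} = 0$.
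\end{prop}

\begin{proof}
The Pontryagin--Thom construction gives a $\Gamma$-map $S^d \to X_+ \wedge S^W$. Let $z \in \pi_d(X_+)$ be the underlying class, whose image in $\pi_d$ is $[X]$. Since $X$ is free, the Adams isomorphism \cite[II.7]{LMS} shows that $z$ is in the image of $\tau_{X_+ \wedge S^W}$. (It is the transfer of the Pontryagin--Thom class of $X/\Gamma$, whose stable normal bundle is $\kk + W$.)

Localize at $p$. By hypothesis, the spherical fibrations of $\kappa(W)$ and $\kappa(V)$ are equivalent. Restricting an equivalence to $X/\Gamma$ gives an equivalence $X_+ \wedge S^W \simeq X_+ \wedge S^V$ of spectra with $\Gamma$-action. The pullback to $X$ of the equivalence of fibrations extends over the cone on $X$, so the underlying self-map of $X_+$ is multiplication by a unit of $\Z_{(p)}$. Thus $z$ is in the image of $\tau_{X_+ \wedge S^V}$. By naturality, $[X]$ is in the image of $\tau_{S^V} = 0$.
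\end{proof}

\section{Null twists} \label{null.sec}

Let $\Gamma$ be the unit sphere in $\F = \C$ or $\HH$. The collapse map $S^\F \to \Gamma_+ \wedge S^1$ has local degree $\pm 1$. Its composite with the projection to $S^1$ factors through the contractible space $S^\F/\Gamma = [0,\infty]$. Hence
\begin{equation} \label{classical}
\wt\C \ \text{ for } \U(1) \qquad \text{and} \qquad \wt\HH - \wt\kk \ \text{ for } \Sp(1)
\end{equation}
are null twists. They correspond to the disc bundles of the introduction. We will also need null twists that are highly divisible. We first find a divisible twist whose class has finite order, and then kill the torsion by passing to a wreath product.

\begin{lemma} \label{torus}
Let $T = T_1 \times T_2$ be a product of two circles, with standard complex characters $L$ and $N$. For every $M \ge 1$, the class $t(T,\, M(L \otimes_\C N - L))$ has finite order.
\end{lemma}

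\begin{proof}
Put $A = M(L \otimes_\C N)$ and $B = ML$. Regard $\sigma = \sigma_1 \colon S^1 \to T_{2+}$ as a $T$-map, and let $\phi$ be the composite
\[
S^1 \wedge S^A \xrightarrow{\sigma \wedge 1} T_{2+} \wedge S^A \to S^B, \qquad (z,v) \mapsto z^{-1}v .
\]
Comparing local degrees gives $t(T, A-B) = \pm\, t(T_1,0)\, \phi$.

Let $T_2$ act diagonally on $T_2 \times T_2$. For $i=1,2$, let $u_i$ be the composite
\[
S^2 \wedge S^A \xrightarrow{\sigma \wedge \sigma \wedge 1} (T_2 \times T_2)_+ \wedge S^A \to S^B, \qquad (z_1,z_2,v) \mapsto z_i^{-1} v .
\]
Interchanging the two factors shows that $u_2 = -u_1$.

We compute $u_1$ and $u_2$ in the coordinates $z = z_1$ and $w = z_1/z_2$. These identify $T_2 \times T_2$ with $T_2 \times S$, where $S$ is a circle with trivial action. By \eqref{wirth} for the group $T_2$, the map $\sigma \wedge \sigma$ becomes $\sigma \wedge \sigma'$ for a nonequivariant class $\sigma' \in \pi_1(S_+)$, which has degree $\pm 1$. Let $\omega \in \pi^0_{T_1}(S_+)$ be the class given by rotating $S^L$ through $w$. Since $z_2^{-1}v = w z^{-1} v$, we have
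\[
u_1 = \langle 1, \sigma' \rangle\, \phi \qquad \text{and} \qquad u_2 = \langle \omega^M, \sigma' \rangle\, \phi ,
\]
up to a common sign. The element $\langle 1,\sigma'\rangle$ lies in $\pi_1 = \Z/2$, so $u_2 - u_1 = -2u_1 = 0$. On the other hand, $\omega = 1 + j\iota$, where $j \in \pi_1^{T_1}$ and $\iota \in \wt\pi^1(S)$ is the generator. As $\iota^2 = 0$, we have $\omega^M = 1 + Mj\iota$. It follows that $Mj\phi = 0$.

Rotations fix $S^0 \subset S^L$, so $j$ maps to zero in $\pi_1^{T_1}(S^L)$. The cofiber sequence $T_{1+} \to S^0 \to S^L$ then shows that $j = k\, t(T_1,0)$ for an integer $k$. The nonequivariant class underlying $j$ is $\eta$, so $k \ne 0$. Thus $kM$ is a nonzero integer that kills $t(T,A-B)$.
\end{proof}

The next proof is the familiar argument that torsion elements of a $\lambda$-ring are nilpotent, applied to smash powers. Power operations are used to prove the nilpotence of torsion classes in a similar way in \cite{Ni} and \cite{MNN}. For a virtual representation $V$ of a compact Lie group $K$, write $V^{\oplus r}$ for the sum of $r$ copies of $V$, with its natural action of $K \wr \Sigma_r$.

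\begin{lemma} \label{wreath}
If $t(K,V)$ has finite order, then $V^{\oplus r}$ is a null twist for $K \wr \Sigma_r$ for some $r \ge 1$.
\end{lemma}

\begin{proof}
Write $\Lie(K) + V = A - B$ for representations $A$ and $B$. Let $R_j$ be the group of stable $(K \wr \Sigma_j)$-maps $(S^A)^{\wedge j} \to (S^B)^{\wedge j}$. The external product, followed by the transfer along $\Sigma_i \times \Sigma_j \subset \Sigma_{i+j}$, makes $R = \bigoplus_j R_j$ a ring. It is commutative, because the two products of a pair of elements differ by conjugation by a shuffle permutation.

For $f \in R_1$, put $P(f) = \sum_{j} f^{\wedge j} s^j \in R[[s]]$. The $j$-th smash power of $S^A \vee S^A$ is the wedge of the spaces $(\Sigma_j / \Sigma_i \times \Sigma_{j-i})_+ \wedge (S^A)^{\wedge j}$, and the components of the $j$-th smash power of the pinch map are the transfers. This gives the usual formula $P(f+f') = P(f)P(f')$.

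Let $t = t(K,V) \in R_1$ have order $e$. Then $P(t)^e = 1$. Over any field, the only root of unity among power series with constant term $1$ is $1$ itself. Hence the coefficient $t$ of $s$ lies in every prime ideal of $R$, and $t^r = 0$ for some $r$. But $t^r$ is the transfer of $t \times \dots \times t$ from $K^r$ to $K \wr \Sigma_r$, which is $\pm t(K \wr \Sigma_r, V^{\oplus r})$.
\end{proof}

Combining the two lemmas, we obtain:

\begin{prop} \label{divisible}
For every $M \ge 1$ there is a compact Lie group $\Gamma$ with an orientable null twist $V \in M I$. \qed
\end{prop}

\section{Approximating a null twist} \label{approx.sec}

Fix $\Gamma$, a prime $p$, and an integer $k \ge 2$ prime to $p$. (For $p=3$ we take $k=2$.) The order of $J(C)$ grows with $X$. The purpose of this section is to bound the part of it that comes from $RO(\Gamma)$.

By Segal \cite{Se}, $\Gamma$ has finitely many closed abelian subgroups $S$ whose conjugates cover it. So $RO(\Gamma)$ embeds in the product of their complex representation rings $R(S)$. Each $R(S)$ is finite over the ring generated by the exterior powers of a faithful real representation of $\Gamma$. Consequently $RO(\Gamma)$ is a finitely generated ring, and $\prod R(S)$ is finite over it.

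Put $R_p = RO(\Gamma) \otimes \Z_p$ and $I_p = I \otimes \Z_p$. The binomial series extends $\lambda_s = \sum \lambda^j s^j$ to $R_p$, and each $\lambda^j$ is continuous for the $p$-adic topology. For a closed subgroup $S$, the dimension of the fixed subspace extends to a linear map $x \mapsto \dim x^S$ from $R_p$ to $\Z_p$. We call $x \in I_p$ \emph{nondegenerate} if $\dim x^S \ne 0$ for every closed subgroup $S \ne 1$.

\begin{lemma} \label{nullstellensatz}
If $x$ is nondegenerate, then the ideal of $R_p$ generated by the $\lambda^j x$ for $j \ge 1$ contains a power of $I$.
\end{lemma}

\begin{proof}
As $R_p$ is noetherian, it suffices to show that a prime $\mathfrak p$ containing all the $\lambda^j x$ contains $I$. By lying over, $\mathfrak p$ is the kernel of a map $R_p \to R(S) \otimes \Z_p \to F$, with $S$ abelian and $F$ a field. Replacing $S$ by a closed subgroup, we may assume that the characters $\chi$ of $S$ have distinct images in $F$. If $x$ restricts to $\sum m_\chi \chi$, then $\prod (1+\chi s)^{m_\chi} = 1$ in $F[[s]]$.

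Suppose that $S \ne 1$. Then $m_1 = \dim x^S$ is not zero. If $F$ has characteristic $p$, we may divide the exponents by their greatest common power of $p$, since $F[[s]]$ is reduced. So in either characteristic we may assume that some $m_\chi$ is nonzero in $F$. The logarithmic derivative gives $\sum m_\chi \chi/(1+\chi s) = 0$, which is impossible because the poles are distinct. Hence $S = 1$ and $\mathfrak p \supset I$.
\end{proof}

\begin{lemma} \label{finite}
For each $N$, the group $I/(I^{N+1} + (\psi^k - 1)I)$ is finite.
\end{lemma}

\begin{proof}
The group $I/I^{N+1}$ is generated by finitely many elements $\wt\rho$. We have $\psi^i \wt\rho = \sum_{j \ge 1} \binom{i}{j} s_j$, where $s_j$ is the $j$-th Newton polynomial in the elements $\gamma^1\wt\rho, \dots, \gamma^{\dim \rho}\wt\rho$ of $I$. When $j > N \dim \rho$, $s_j$ lies in $I^{N+1}$. So there are operators $D_1, \dots, D_l$ on $(I/I^{N+1}) \otimes \Q$ with $\psi^i = \sum_{j=1}^l i^j D_j$ for all $i \ge 1$. Letting $i$ run through the powers of $k$ shows that $\prod_{j=1}^l (\psi^k - k^j) = 0$. Thus $\psi^k - 1$ is invertible on this vector space.
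\end{proof}

\begin{prop} \label{approx}
For every nondegenerate $x_0 \in I_p$ there is an integer $e \ge 1$ with the following property. Let $\Gamma$ act freely on a closed connected manifold $X$ that has a framing with orientable twist $W$, and let $V$ be an orientable null twist. Suppose that
\begin{enumerate}
\item $W - V \in p^e I + (\psi^k-1)I$, and
\item some $x \in I$ with $x \equiv x_0 \bmod p^e$ maps to zero in $KO(X/\Gamma)$.
\end{enumerate}
Then $[X]_{(p)} = 0$.
\end{prop}

\begin{proof}
By Lemma \ref{nullstellensatz}, there are $N$ and $l$ such that $I^N \subset (\lambda^1 x_0, \dots, \lambda^l x_0)$. By Lemma \ref{finite}, there is an $f$ such that $p^f I_p \subset I_p^{N+1} + (\psi^k-1)I_p$. Choose $e > f$ so that $x \equiv x_0 \bmod p^e$ implies $\lambda^j x \equiv \lambda^j x_0 \bmod p^{f+1}$ for $j \le l$. For such an $x$,
\begin{equation} \label{nakayama}
p^f I_p \ \subset\ \sum_{j=1}^l (\lambda^j x) I_p + (\psi^k-1)I_p + p^{f+1} I_p .
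\end{equation}

Let $\theta \colon I_p \to J(C) \otimes \Z_p$ be induced by $\kappa$. By the Adams conjecture \cite{Qu}, $\theta$ kills $(\psi^k-1)I_p$. The space $C$ is the union of the mapping cylinder of $X \to X/\Gamma$ and a cone. The class $\kappa(\lambda^j x)$ vanishes on the first piece by (2), and $\kappa(y)$ vanishes on the second for every $y \in I$. So their product is zero, and $\theta$ kills $(\lambda^j x)I_p$.

Now \eqref{nakayama} gives $p^f \theta(I_p) = p^{f+1}\theta(I_p)$. This is a finite $p$-group, so it is zero. By (1), $\theta(W-V) = 0$, and Proposition \ref{criterion} applies.
\end{proof}

\section{Generic case: actions of wreath products} \label{generic.sec}

In this section and the next two, $G$ has a simple factor with universal cover $G_1 = \Spin(n)$, $\SU(n)$ or $\Sp(n)$. We put $\F = \R$, $\C$ or $\HH$ accordingly, and $\delta = \dim_\R \F$. There are homomorphisms $G_1 \to G \to G_1^{\mathrm{ad}}$ whose composite is the natural one. Through the second, $G$ acts by conjugation on the real vector space $E$ of $n$-by-$n$ matrices over $\F$.

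We regard $n$ as close to a fixed $p$-adic integer $\nu$. This section treats the generic case $\nu \ne 0$.

Let $a \colon \Gamma \to \SO(n)$ be the sum of a trivial representation and four copies of some real representation. Then $a$ defines a homomorphism to $G_1$, and hence to $G$, which we also call $a$. For $\F = \C$ or $\HH$ this is clear. For $\F = \R$ it holds because the fourfold diagonal $\mathrm O(j) \to \SO(4j)$ factors through the simply connected group $\Sp(j)$. As representations of $\SO(n)$, the skew-hermitian matrices are $\wedge^2 + (\delta-1)\mathrm{Sym}^2$, and $E$ is $\delta$ copies of $\R^n \otimes \R^n$. Therefore $a^*\wt\g = f_n(\wt a)$ and $a^*\wt E = h_n(\wt a)$, where
\begin{equation} \label{quadratic}
f_n(y) = \delta n y + \tfrac12\bigl(\delta y^2 + (\delta-2)\psi^2 y\bigr) \qquad \text{and} \qquad h_n(y) = \delta(2ny + y^2).
\end{equation}

\begin{prop} \label{generic}
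Let $m \ge 1$ and $0 \ne \nu \in \Z_p$. There are $e$ and $n_0$, depending only on $m$, $p$, $\nu$ and $\F$, such that $[G,mE]_{(p)} = 0$ whenever $n \equiv \nu \bmod p^e$ and $n \ge n_0$.
\end{prop}

\begin{proof}
Choose an even integer $M>0$ lying in $4pm\delta\nu^2\Z_p$. Take $\Gamma$ and $V \in MI$ from Proposition \ref{divisible}, and let $\rho$ be a faithful real representation of $\Gamma$. For an integer $l \ge 1$, put
\[
a_0 = 2Ml\rho \qquad \text{and} \qquad x_0 = V + f_\nu(\wt a_0) \in MI_p .
\]
For a closed subgroup $S \ne 1$, the number $\dim x_0^S$ is a quadratic polynomial in $l$. Its leading coefficient is $2\delta M^2 \dim (\wt\rho^{\,2})^S$. This is not zero, because $\dim (\wt\rho^{\,2})^S$ is the integral over $S$ of the square of a nonzero real character. Only finitely many polynomials occur as $S$ varies, since their coefficients are determined by the dimensions of fixed subspaces in finitely many representations. So we can fix $l$ such that $x_0$ is nondegenerate. Let $e$ be given by Proposition \ref{approx}.

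Next we find $y \in 4I$ with
\begin{equation} \label{hensel}
m h_\nu(y) \equiv x_0 + m h_\nu(\wt a_0) \bmod p^e .
\end{equation}
The right side lies in $MI_p$, so it equals $4m\delta\nu^2 z$ for some $z \in pI_p$. For $y = 2\nu w$, the left side is $4m\delta\nu^2(w+w^2)$. Iterating $w \mapsto z - w^2$ finitely many times, starting from $0$, gives $w \in pI_p$ with $w + w^2 \equiv z \bmod p^e$. The resulting $y$ lies in $4I_p$, and we replace it by an element of $4I$ congruent to it modulo $p^e$.

Write $y - \wt a_0 = 4(\wt c_1 - \wt c_2)$ for representations $c_1$ and $c_2$, and put
\[
c = c_1 + (p^e-1)c_2 + p^e\rho, \qquad b_0 = a_0 + 4c .
\]
Then $c$ is a faithful representation and $\wt b_0 \equiv y \bmod p^e$. None of the choices so far depends on $G$ or $n$.

Let $n > 2\dim b_0$ be congruent to $\nu$ modulo $p^e$. Adding trivial summands to $a_0$ and $b_0$ gives $n$-dimensional representations, and so homomorphisms $a, b \colon \Gamma \to G$. The action \eqref{twosided} is free. Indeed, for $\gamma \ne 1$ the traces on $\R^n$ satisfy $0 < \operatorname{tr} b(\gamma) < \operatorname{tr} a(\gamma)$. Hence $a(\gamma)$ and $b(\gamma)$ have different traces on $E$, and are not conjugate in $G$.

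The element $x = m(b^*E - a^*E) = m h_n(\wt b_0) - m h_n(\wt a_0)$ maps to zero in $KO(G/\Gamma)$. By \eqref{hensel}, $x \equiv x_0 \bmod p^e$. By \eqref{twist}, the framing defined by $mE$ has twist
\[
W = x - f_n(\wt a_0) \equiv V \bmod p^e .
\]
This twist is orientable because $G$ is connected. Proposition \ref{approx} now gives $[G,mE]_{(p)} = 0$.
\end{proof}

\section{Divisible case: actions of $S^1$ and $S^3$} \label{sphere.sec}

When $\nu = 0$, the linear term of $h_\nu$ disappears and the preceding argument fails. In this case the classical twists \eqref{classical} suffice, and the framing does not need to be changed.

\begin{prop} \label{zero}
Let $p = 2$ or $3$. If $n$ is divisible by a sufficiently large power of $p$, independent of $G$, then $[G]_{(p)} = 0$.
\end{prop}

The case $\F = \R$, $p=2$ is proved in the next section. For the others we use the actions \eqref{twosided} listed in Table \ref{actions}, where $L_j$ is the real representation of $\U(1)$ underlying $z \mapsto z^j$. The subgroup in the first row is the minuscule $A_1$ of \cite[\S3]{GG}: the quotient $\g/\kk$ contains only copies of $\HH$ and of the trivial representation.

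\renewcommand*{\arraystretch}{1.4}
\begin{table}[hbt]
\[
\begin{array}{ccccc}
\F & \Gamma & a(z) & b(z) & a^*\wt\g \\ \hline
\HH & \Sp(1) & \diag(z,1,\dots) & 1 & \wt\kk + (n-1)\wt\HH \\
\C & \U(1) & \diag(z,1,\dots) & \diag(z,z,z^{-1},1,\dots) & (n-1)\wt L_1 \\
\R & \U(1) & qL_1 \oplus \R^{n-2q} & 1 & q(n-2q)\wt L_1 + \binom q2 \wt L_2
\end{array}
\]
\caption{Actions used when $n$ is highly divisible by $p$} \label{actions}
\end{table}

\begin{proof}[Proof of Proposition \ref{zero} for $(\F,p) \ne (\R,2)$]
In each row we apply Proposition \ref{approx} to the left invariant framing, with $W = -a^*\wt\g$ and $x = b^*\g - a^*\g$. We first name $x_0$, which determines $e$, and then assume that $n$ is large and divisible by $p^e$.

For $\F = \HH$, take $x_0 = V = \wt\HH - \wt\kk$. It is nondegenerate, since $\dim x_0^S = -1 - \dim \kk^S$ for $S \ne 1$. The action is free, and $W = x = V - n\wt\HH$.

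For $\F = \C$, the homomorphisms in the table take values in $\U(n)$. We replace them by $w \mapsto w^{-1}a(w^n)$ and $w \mapsto w^{-1}b(w^n)$, which take values in $\SU(n)$. When $w^n = 1$ these give the same central element, so \eqref{twosided} and \eqref{twist} descend to the circle of the variable $z = w^n$. This is an action of the kind introduced by Eschenburg \cite{Es}. If $z$ has a fixed point, then $a(z)$ and $b(z)$ are conjugate in $\PU(n)$. For $n \ge 7$ the eigenvalue $1$ has multiplicity greater than $n/2$ in both, so they are conjugate in $\U(n)$ and $z=1$. Thus the action is free. We have
\[
W = (1-n)\wt L_1 \qquad \text{and} \qquad x = (2n-8)\wt L_1 + 2\wt L_2 .
\]
Take $V = \wt L_1$ and $x_0 = 2\wt L_2 - 8\wt L_1$. For $S \ne 1$, $\dim x_0^S$ is $12$ or $16$.

For $\F = \R$ and $p=3$, take $V = \wt L_1$ and $x_0 = 2\wt L_1 - \wt L_2$. For $S \ne 1$, $\dim x_0^S$ is $2$ or $4$. Put $q = 3^e - 1$. As $q$ is even, $a$ lifts to $\Spin(n)$, and the action is free when $n > 2q$. Modulo $3^e$ we have
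\[
W = x \equiv x_0 = V - (\psi^2 - 1)\wt L_1 . \qedhere
\]
\end{proof}

\section{Divisible case: orthogonal groups at the prime 2} \label{gauge.sec}

In the remaining case we use an action that is not of the form \eqref{twosided}. It is built from vector fields on the projective space $B = \R P^{n-1}$.

Let $\Gamma = \Sp(1)$, $V = \wt\HH - \wt\kk$ and $x_0 = V^2$. The restriction of $V$ to a closed subgroup $S \ne 1$ is not zero, so $\dim x_0^S > 0$ and $x_0$ is nondegenerate. Let $e$ be given by Proposition \ref{approx} for $p=2$. Put
\[
c = \HH \oplus (2^e-1)\kk \qquad \text{and} \qquad s = \dim c .
\]
The representation $c$ is faithful and lifts to $\Spin(s)$, and $\wt c \equiv V \bmod 2^e$.

Suppose that $2^s$ divides $n$; note that $s \ge e$. Then $\R^n$ is a module over the Clifford algebra on $s$ generators, so it carries anticommuting orthogonal complex structures $J_1, \dots, J_s$. For a unit vector $v$, the vectors $J_1v, \dots, J_sv$ are orthonormal and orthogonal to $v$. They define an embedding $\Spin(s) \to \Spin(n)$. This embedding is unchanged when $v$ is replaced by $-v$, since $\Spin(s)$ lies in the even Clifford algebra. Composing it with $c$ and with $\Spin(n) \to G$, we get homomorphisms $c_{[v]} \colon \Gamma \to G$ depending smoothly on $[v] \in B$.

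The group $G$ acts transitively on $B$ through $\PSO(n)$, and the image of $c_{[v]}$ fixes $[v]$. Choose a base point $o \in B$ with stabilizer $H$, and let $\pi \colon G \to B$ be the map $g \mapsto go$. The formula
\[
\gamma \cdot g = c_{\pi(g)}(\gamma)\, g
\]
defines an action of $\Gamma$ on $G$. It preserves the fibers of $\pi$ and commutes with right translation by $H$. It is free, because each $c_{[v]}$ remains injective in $\PSO(n)$.

\begin{lemma} \label{gauge}
For this action, $G$ has a framing with twist $\wt c$ whose class in $\pi_d$ is $\pm[G]$. Moreover, $\wt c^{\,2} - 2n\wt c$ maps to zero in $KO(G/\Gamma)$.
\end{lemma}

\begin{proof}
The $J_i$ define independent sections of $TB$, whose fiber at $[v]$ is $\Hom(\R v, v^\perp)$. So $TB = \R^s \oplus N$, where $N$ is the orthogonal complement. The left invariant vector fields coming from $\h = \Lie(H)$ are $\Gamma$-invariant, and they span the tangent spaces of the fibers of $\pi$. Choosing a $\Gamma$-invariant complement gives an equivariant isomorphism
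\begin{equation} \label{split1}
TG \cong \h \oplus \R^s \oplus \pi^*N,
\end{equation}
where $\Gamma$ acts trivially on $\h$, $\R^s$ and $N$.

The element $c_{[v]}(\gamma)$ acts on $T_{[v]}B$ by $c(\gamma)$ on $\R^s$ and trivially on $N$. Hence the maps $g^{-1} \colon T_{\pi(g)}B \to T_oB = \g/\h$ give an equivariant isomorphism
\begin{equation} \label{split2}
c \oplus \pi^*N \cong G \times \g/\h ,
\end{equation}
where $\Gamma$ acts trivially on $\g/\h$. Together, \eqref{split1} and \eqref{split2} give $TG \oplus c \cong G \times (\g \oplus \R^s)$, which is a framing with twist $\wt c$.

If we forget the action, then the left invariant framing is obtained, up to homotopy, by applying \eqref{split2} to the summand $\R^s \oplus \pi^*N$ of \eqref{split1}. So the two framings differ by the interchange of the two trivial summands $\R^s$ and $c$ of $TG \oplus c$. By rotating one summand into the other, this interchange is homotopic to a constant automorphism of $c$. The two classes therefore agree up to sign.

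Finally, $TB \oplus \R \cong n\ell$, where $\ell$ is the tautological line bundle. By \eqref{split2}, $\wt c = -n(\pi^*\ell - 1)$ in $KO_\Gamma(G)$. Since $(\ell-1)^2 = -2(\ell-1)$, this gives $\wt c^{\,2} = 2n\wt c$.
\end{proof}

Modulo $2^e$ we have $\wt c \equiv V$ and $\wt c^{\,2} - 2n\wt c \equiv x_0$. So Proposition \ref{approx} gives $[G]_{(2)} = 0$. This completes the proof of Proposition \ref{zero}.

\section{Groups of large rank} \label{final.sec}

We use three known results.
\begin{itemize}
\item For every compact connected $G$ of positive dimension, $72[G] = 0$ \cite{Os}.
\item The Adams--Novikov filtration of $[G]$ is at least the rank $r$ of $G$ \cite{Kn}. (Left translation by a maximal torus shows that $[G]$ factors through the $r$-th smash power of the transfer $\Sigma \C P^\infty_+ \to S^0$, which vanishes after smashing with $MU$.)
\item For each prime $p$ and each $\epsilon > 0$ there is an $s_0$ such that, for all $d>0$, every $p$-primary element of $\pi_d$ of Adams--Novikov filtration greater than $\epsilon d + s_0$ is zero. This consequence of the nilpotence theorem \cite{DHS} is due to Hopkins and Smith; see \cite{HPS} and \cite[Appendix B]{BHS}.
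\end{itemize}

\begin{theorem} \label{main}
For every $m \ge 1$ there is an integer $r(m)$ with the following property. Every compact connected Lie group $G$ of rank at least $r(m)$ has a real representation $\xi$, trivial on the center, such that $[G,m\xi] = 0$.
\end{theorem}

\begin{proof}
Let $p$ be $2$ or $3$. Propositions \ref{generic} and \ref{zero} attach to each $\nu \in \Z_p$ a neighborhood of $\nu$ and a lower bound for $n$. Finitely many of these neighborhoods cover $\Z_p$. So there is an $n_1$, depending only on $m$, with the following property: if $G$ has a classical simple factor with $n \ge n_1$, then for $p=2,3$ there is a $k_p \in \{0,1\}$ such that
\[
[G, k_p mE]_{(p)} = 0 .
\]
By Ossa's theorem, the same holds for $p \ge 5$ with $k_p = 0$.

Suppose that $G$ has such a factor. The change of framing by $mE$ defines a unit $u \in 1 + \wt\pi^0(G)$ in stable cohomotopy, and $[G,kmE]$ is the value of $u^k$ on the fundamental class of the left invariant framing. The ring $\wt\pi^0(G)$ is finite and nilpotent, so the image of $u$ in $\pi^0(G) \otimes \Z_{(p)}$ has order a power of $p$. Thus $[G,kmE]_{(p)}$ depends only on $k$ modulo a power of $p$. Only finitely many primes divide the order of $\pi_d$. By the Chinese remainder theorem there is a $k \ge 0$ with $[G,kmE] = 0$, and we take $\xi = kE$.

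If $G$ has no such factor, then its simple factors have dimension at most some $D$ depending only on $m$. Hence $d \le Dr$, where $r$ is the rank. Take $\epsilon = 1/(2D)$. When $r$ is large we have $r > \epsilon d + s_0$ for both $p=2$ and $p=3$. The three results above then give $[G]=0$, and we take $\xi=0$.
\end{proof}

There are only finitely many compact connected Lie groups of each rank, so we conclude:

\begin{cor}
With finitely many exceptions up to isomorphism, every compact connected Lie group is the boundary of a compact parallelizable manifold. \qed
\end{cor}

\begin{rmks}
(i): The components of a compact Lie group are diffeomorphic to one another. So every compact Lie group of rank at least $r(1)$, connected or not, bounds a parallelizable manifold.

(ii): Given $j$, let $m$ be the product of the orders of $\pi_1, \dots, \pi_j$. The $m$-th power of any element of $1 + \wt\pi^0(G)$ is trivial on the $j$-skeleton of $G$. So, in large rank, the bounding framing can be chosen to agree with the left invariant one on the $j$-skeleton, as a fiber homotopy trivialization.

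(iii): The framing is changed only in Proposition \ref{generic}. To reach the Becker--Schultz conjecture by the same argument, one would have to solve $f_\nu(y) \equiv -V$ in place of \eqref{hensel}. For $\F = \R$ and $\HH$, the term $\psi^2 y$ in \eqref{quadratic} prevents the iteration used there.
\end{rmks}

\end{document}
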